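\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ost}{\omega_{\mathrm{st}}}
\newcommand{\ZTM}{{}^{Z}TM}
\newcommand{\be}{{\mathbf e}}

\begin{document}

\title{Fold-Forms with a Fixed Fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the full h-principle for folded symplectic forms.
On a closed connected manifold, fix a nonempty hypersurface and a degree 2
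cohomology class. The folded symplectic forms in that class which fold exactly
along that hypersurface make up a space with the weak homotopy type of the space
of complex structures on the folded tangent bundle. There is a relative version,
and there is a version in which the top power of the form is prescribed.
This turns the existence theorem of Cannas da Silva into a classification.
The proof combines convex integration with the observation that every fold of
such a form contains a zigzag.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An h-principle comes in several strengths. The weakest turns one formal solution
of a differential problem into a genuine one. The full h-principle does this for
families, without disturbing the places where the problem is already solved, and
so determines the homotopy type of the space of solutions. The first need not
imply the second. For instance, equidimensional maps with prescribed folds satisfy
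an existence h-principle~\cite{el:folding}, but not a parametric
one~\cite{em:simmersions}. This paper shows that folded symplectic forms
satisfy the full h-principle.

Throughout, $M$ is a manifold of dimension $2n\geq 4$, without boundary and not
necessarily orientable. By a \emph{hypersurface} $Z$ we mean a submanifold of
codimension 1 which is closed as a subset. Call a 2-form $\sigma$
\emph{almost folded along $Z$} if $\sigma^n$ is transverse to the zero section
and vanishes exactly on $Z$, and $\sigma|_{TZ}$ has rank $2n-2$.
A closed form of this kind is a \emph{folded symplectic form} with \emph{fold} $Z$.
We write $\cA(M,Z)$ for the space of almost folded forms, with the $C^\infty$
topology, and $\cF_a(M,Z)$ for the subspace of closed forms in a class
$a\in H^2(M;\RR)$.

Cannas da Silva~\cite{cannas} proved that a manifold with a stable almost complex
structure $J$ has a folded symplectic form consistent with $J$ in every class $a$.
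She also records Eliashberg's remark that this can be deduced from Gromov's singular
h-principle~\cite[p.~112]{gromov}. For closed manifolds, Baykur~\cite{baykur} in
dimension 4 and Breen~\cite{breen} in all dimensions found exact folded forms for
which both sides of the fold are Weinstein. Each of these theorems produces a
single form, together with a suitable fold. They do not say when two forms can be
joined, or when a partially defined form extends. We answer both questions, for
any fold given in advance.

\begin{theorem}
\label{thmA}
Let $M$ be closed and connected, and let $Z$ be nonempty. For every
$a\in H^2(M;\RR)$, the inclusion $\cF_a(M,Z)\hookrightarrow\cA(M,Z)$ is a weak
homotopy equivalence.
\end{theorem}

The space $\cA(M,Z)$ is homotopy equivalent to the space of complex structures on
the folded tangent bundle $\ZTM$ (see \S\ref{sec:folded}). Hence two cohomologous
forms with fold $Z$ are joined by a path of such forms exactly when their complex
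structures are homotopic. Theorem~\ref{thmA} follows from a relative statement.

\begin{theorem}
\label{thmB}
Let $M$ be connected, possibly noncompact, and let $Z$ be nonempty. Let $P$ be a
closed disk of any dimension. Let $\sigma_p\in\cA(M,Z)$ and closed 2-forms
$\omega_p$ depend continuously on $p\in P$. Suppose that $\sigma_p=\omega_p$
outside a fixed compact set, and on all of $M$ for $p$ near $\partial P$.
Then there are a family of 1-forms $\lambda_p$ and a homotopy in $\cA(M,Z)$ from
the family $\sigma_p$ to the family $\omega_p+d\lambda_p$. The forms $\lambda_p$
vanish, and the homotopy is constant, outside a fixed compact set and for
$p\in\partial P$.
\end{theorem}

Thus a folded symplectic form extends across any relatively compact connected open
set that meets the fold, however small its intersection with the fold, as soon as
it extends both as an almost folded form and as a closed form.

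One might still expect a quantitative trace of rigidity, such as a positive lower
bound for the volume of the negative region when $a^n>0$ and $M$ has no symplectic
form. There is no constraint on volumes beyond Stokes' theorem.

\begin{theorem}
\label{thmC}
Let $M$ be closed and connected. Let $\Theta$ be a $2n$-form transverse to the zero
section, with nonempty zero set $Z$, and let $a\in H^2(M;\RR)$ satisfy
$a^n=[\Theta]$. Then the inclusion
\[
 \{\omega\in\cF_a(M,Z):\omega^n=\Theta\}\ \hookrightarrow\
 \{\sigma\in\cA(M,Z):\sigma^n=\Theta\}
\]
is a weak homotopy equivalence.
\end{theorem}

For mere existence this gives the following refinement of~\cite[Theorem~A]{cannas}.
If the equation $\omega^n=\Theta$ is weakened to a condition on the sign of
$\omega^n$, it can also be extracted from the proof given there.

\begin{corollary}
Let $M$, $\Theta$, $Z$ and $a$ be as in Theorem~\ref{thmC}, with $M$ oriented, and put
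$M^\pm=\{\pm\Theta\geq0\}$. Let $J$ be a stable almost complex structure on $M$.
There is a form $\omega\in\cF_a(M,Z)$ consistent with $J$ and satisfying
$\omega^n=\Theta$ if and only if
\[
 \chi(M^+)-\chi(M^-)=\langle c_n(J),[M]\rangle .
\]
\end{corollary}

The hypothesis $Z\neq\emptyset$ cannot be dropped, as $S^6$ shows. Our theorems do
not contain those of Baykur and Breen, whose folds have contact type. We show in
\S\ref{sec:proof} that contact type cannot be required once the fold is prescribed.

The proof of Theorem~\ref{thmB} has three steps:
\begin{enumerate}
\item solve the problem outside finitely many balls;
\item find a \emph{zigzag} in the fold, and move a ball into it;
\item use the zigzag to solve the problem in that ball.
\end{enumerate}
The first step rests on McDuff's application of convex integration to 2-forms of
maximal rank~\cite{mcduff:convex}. The idea of the third comes from Eliashberg and
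Mishachev~\cite{em:simmersions}. They showed that maps with prescribed folds are
either \emph{taut} or \emph{soft}, and that the soft ones, which contain zigzags,
obey the parametric h-principle because zigzags can engulf wrinkles.
The use of many parallel pleats goes back to Po\'enaru~\cite{poenaru}.
What is special to folded symplectic forms is the second step: a zigzag is already
present in the Darboux model, so there are no taut forms. In the third step we use
an explicit formula in place of wrinkling.

The paper is arranged as follows. In \S\ref{sec:folded} we describe the formal
solutions and the local model; \S\S\ref{sec:first}--\ref{sec:filling} carry out the
three steps; \S\ref{sec:volume} shows how to change volumes; and
\S\ref{sec:proof} completes the proofs and gives examples.

\section{Almost Folded Forms}
\label{sec:folded}

Fix a line field $\ell$ along $Z$, transverse to $Z$. The 1-forms on $M$ that vanish
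on $\ell$ are the sections of a vector bundle. In coordinates
$(x,y_1,\dots,y_{2n-1})$ with $Z=\{x=0\}$ and $\ell=\RR\,\partial_x$, it has the
frame $x\,dx,dy_1,\dots,dy_{2n-1}$. Its dual is the \emph{folded tangent bundle}
$\ZTM$ of~\cite{cgw,cannas}. It is identified with $TM$ away from $Z$, and is stably
isomorphic to $TM$ when $Z$ is separating.

\begin{lemma}
\label{lem:formal}
For closed $M$, the space $\cA(M,Z)$ is homotopy equivalent to the space of complex
structures on $\ZTM$.
\end{lemma}

\begin{proof}
The 2-forms on $M$ whose kernel contains $\ell$ are the same as the 2-forms on $\ZTM$.
The frame above shows that such a form is almost folded exactly when it is
nondegenerate on $\ZTM$. Nondegenerate forms and complex structures on a vector
bundle make up homotopy equivalent spaces. It remains to retract $\cA(M,Z)$ onto
the forms whose kernel contains $\ell$.

Take a metric with $\ell\perp TZ$. At a point of $Z$, the kernel of
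$\sigma\in\cA(M,Z)$ is a plane meeting $TZ$ in a line. The orthogonal complement of
that line in the plane is the graph of a linear map $L:\ell\to TZ$, which is zero if
$\ell\subset\ker\sigma$. Extend $L$, by a fixed cutoff in a tubular neighborhood, to an
endomorphism of $TM$ of square zero. Then $(\Id+sL)^*\sigma$, $0\leq s\leq1$,
is the required deformation retraction.
\end{proof}

A folded symplectic form is \emph{consistent} with $J$ if the resulting complex bundle
$\ZTM$ is stably isomorphic to the complex bundle defined by $J$.

From now on, $P$ is the closed unit disk in some $\RR^k$, and families are continuous
in $p\in P$. Neighborhoods and compact sets in $M$ are always independent of $p$,
and we often omit $p$ from the notation. The \emph{standard model} is
\[
 \ost=x\,dx\wedge dy+\omega_0 ,\qquad (x,y,w)\in\RR\times\RR\times\RR^{2n-2},
\]
where $\omega_0$ is the standard symplectic form in the variables $w$.
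We need Martinet's Darboux theorem~\cite{martinet} with parameters.

\begin{lemma}
\label{lem:darboux}
Let $\omega_p$ be a family of folded symplectic forms with fold $Z$, defined near
$q\in Z$, and choose a side of $Z$ at $q$. There is a family of charts centered at $q$,
defined on a common ball, in which $\omega_p=\ost$ and the chosen side is $\{x>0\}$.
After pulling the forms back by a family of isotopies that preserve $Z$ and are
supported in a given ball around $q$, the chart may be taken independent of $p$.
\end{lemma}

\begin{proof}
The kernel of $\omega_p|_{TZ}$ is a line field. Straighten it and apply the usual
Darboux theorem on a transversal. This gives coordinates $(y,w)$ on $Z$ with
$\omega_p|_{TZ}=\omega_0$. Choose a vector field which, along $Z$, lies in
$\ker\omega_p$ and points to the chosen side. Its flow extends the coordinates and
defines $x$. All choices can be made continuously in $p$, since $P$ is contractible.

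The closed form $\omega_p-\omega_0$ now vanishes at the points of $Z$. Integrating it
along the $x$-lines gives $\omega_p=\omega_0+d(x^2\alpha/2)$ for a smooth 1-form
$\alpha$. Transversality of $\omega_p^n$ means that $\alpha(\partial_y)\neq0$ at $q$.
Reversing $y$ if necessary, we have $\alpha(\partial_y)>0$ there. Put
\[
 \Omega_s=\omega_0+d\Big(\frac{x^2}{2}\big((1-s)\alpha+s\,dy\big)\Big),
 \qquad 0\leq s\leq 1 .
\]
Near $q$ the Pfaffian of $\Omega_s$ is $x$ times a nonvanishing function, so
$x\,\Omega_s^{-1}$ is smooth. Moser's equation
$\iota_{Y_s}\Omega_s=x^2(\alpha-dy)/2$ therefore has a smooth solution which
vanishes on $Z$. Its flow identifies $\omega_p$ with $\Omega_1=\ost$.

Call the resulting parametrizations $e_p$. By the parametric isotopy extension theorem
for the pair $(M,Z)$, there are diffeomorphisms $g_p$, preserving $Z$ and supported in
the given ball, with $g_0=\Id$ and $g_p\circ e_0=e_p$ near the origin.
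The isotopies are $s\mapsto g_{sp}$.
\end{proof}

\section{The h-Principle outside Finitely Many Balls}
\label{sec:first}

\begin{definition}
A \emph{pair} on $(M,Z)$ is a family $(\sigma_p,\omega_p)$, with
$\sigma_p\in\cA(M,Z)$ and $\omega_p$ closed, such that $\sigma_p=\omega_p$ for $p$ near
$\partial P$. It is \emph{solved} on a set if $\sigma_p=\omega_p$ there for all $p$.
A \emph{deformation} is a homotopy of pairs, constant outside a compact set, along
which $\omega_p$ changes by the differentials of a continuous family of 1-forms
supported in a compact set.
\end{definition}

The equality $\sigma_p=\omega_p$ is required to hold on one neighborhood of $\partial P$
throughout a deformation, but these forms are allowed to move. The condition on
$\omega_p$ is automatic for a homotopy supported in a ball, because
$H^2_c(\RR^{2n})=0$. By Cartan's formula, it also holds for the pullback by a smooth
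compactly supported isotopy. Our goal is to deform a pair which is solved outside a
compact set into one which is solved everywhere.

We use Gromov's convex integration theorem in the following form;
see~\cite[\S2.4]{gromov} or~\cite[Ch.~18]{em:book}. In the 1-jet bundle of a vector bundle,
a \emph{principal subspace} consists of the jets at a point that have a given value
and a given derivative along a given hyperplane. An open relation is \emph{ample} if
each component of its intersection with any principal subspace has that whole
subspace as convex hull. Suppose that a family of formal solutions of an open ample relation is
holonomic near a closed set, and everywhere for $p$ near $\partial P$. The theorem says
that it is homotopic through formal solutions to a family of genuine solutions.
The homotopy is constant near that closed set and for $p$ near $\partial P$, and it may be
taken smooth in time.

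The next lemma is McDuff's theorem~\cite{mcduff:convex}, in a form that also applies
leafwise. We recall her argument.

\begin{lemma}
\label{lem:convex}
Let $N$ be a convex open subset of $\RR^{2n-1}$ or of $\RR^{2n}$, and let $E\subset TN$ be
spanned by the first $2n-1$ coordinate directions. Let $\tau_p$ be 2-forms of rank $2n-2$
on $E$, and let $\omega_p$ be closed 2-forms on $N$. Suppose that $\omega_p|_E=\tau_p$ near a
closed set $K$, and everywhere for $p$ near $\partial P$. Then there are 1-forms $\lambda_p$
and automorphisms $A_{p,s}$ of $E$, smooth in $s\in[0,1]$, such that
\[
 A_{p,0}=\Id,\qquad A_{p,1}^*\tau_p=(\omega_p+d\lambda_p)|_E .
\]
Near $K$, and for $p$ near $\partial P$, we have $\lambda_p=0$ and $A_{p,s}=\Id$.
\end{lemma}

\begin{proof}
Consider the open relation on 1-forms $\mu$ which asks that $d\mu|_E$ have rank $2n-2$.
On the principal subspace given by a hyperplane $\ker\xi$, the exterior derivative runs
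through the forms $\eta+\xi\wedge\beta$, with $\eta$ fixed and $\beta$ an arbitrary covector.
If $\xi|_E=0$, the condition does not involve $\beta$. Otherwise choose $e\in E$ with
$\xi(e)=1$, and let $H_0$ be the kernel of the restriction of $\eta$ to the
$(2n-2)$-dimensional space $E\cap\ker\xi$. If $H_0=0$, every $\beta$ is allowed.
If $\dim H_0\geq4$, none is. If $\dim H_0=2$, the condition is
$(\iota_e\eta+\beta)|_{H_0}\neq0$, which excludes an affine subspace of codimension 2.
So the relation is ample.

Write $\omega_p=d\mu_p$. Add to the 1-jet of $\mu_p$ an antisymmetric tensor representing
$\tau_p-\omega_p|_E$, extended by zero. This gives a formal solution, holonomic where
required. Convex integration yields a genuine solution $\mu_p+\lambda_p$ and a path of
forms of rank $2n-2$ from $\tau_p$ to $(\omega_p+d\lambda_p)|_E$. The forms of that rank are
a single orbit of $\mathrm{GL}(E)$. Lifting the velocity of the path to the element of least
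norm in $\mathfrak{gl}(E)$, and integrating, gives $A_{p,s}$.
\end{proof}

If $A$ is an automorphism of $TM$ which preserves $TZ$, and $\sigma$ is almost folded along
$Z$, then so is $A^*\sigma$, because $(A^*\sigma)^n=\det A\cdot\sigma^n$.

\begin{lemma}
\label{lem:holes}
A pair which is solved outside a compact set can be deformed into one which is solved
outside finitely many disjoint closed balls in $M\setminus Z$.
\end{lemma}

\begin{proof}
Triangulate $M$ with $Z$ as a subcomplex. The pair is solved near a subcomplex which contains
all but finitely many simplices. We solve it near the remaining simplices of dimension
less than $2n$, one at a time and in order of increasing dimension. Only compact subsets of
finitely many open $2n$-simplices are then left.

Let $\Delta$ be the next open simplex. Choose a tubular neighborhood of $\Delta$ which misses
the subcomplex already treated. We may identify it with $S\times\RR$, where
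$S=\RR^{2n-1}$ contains $\Delta$ as a linear subspace, in such a way that its intersection with
$Z$ is either empty or $S=S\times\{0\}$. Let $t$ be the last coordinate. There is a closed ball
$B\subset\Delta$ such that the pair is solved near $K=\Delta\setminus\Int B$. Below, $\rho$ denotes
compactly supported cutoff functions equal to 1 near $B$, with successively smaller supports.
None of the modifications changes anything near $K$, or for $p$ near $\partial P$.

Apply Lemma~\ref{lem:convex} on $S$ to $\tau=\sigma|_{TS}$ and $\omega|_{TS}$. Extend $\lambda$ and
$A_s$ independently of $t$, with $A_s\partial_t=\partial_t$. The deformation
$(A_{s\rho}^*\sigma,\ \omega+s\,d(\rho\lambda))$ arranges that $\sigma|_{TS}=\omega|_{TS}$ near $B$.
Next let $\gamma=\iota_{\partial_t}(\sigma-\omega)|_{TS}$, and add $d(\rho\,t\gamma)$ to $\omega$ by a
linear homotopy. Now $\sigma=\omega$ at all points of $S$ near $B$.

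If $S\subset Z$, we make one more correction. Near $B$, write $\sigma^n=tf\,\nu$ and
$\omega^n=tg\,\nu$, with $\nu$ a volume form, so that $f\neq0$. For a 1-form $\alpha$ on $S$, adding
$d(\rho\,t^2\alpha)$ to $\omega$ leaves $\omega$ unchanged at the points of $S$. Near $B$ it changes
$g\nu$ along $S$ by $2n\,dt\wedge\alpha\wedge\sigma^{n-1}$. Since $\sigma^{n-1}|_{TS}\neq0$, there
is a unique multiple $\alpha$ of the Hodge dual of $\sigma^{n-1}|_{TS}$ which achieves $g=f$ on $S$
near $B$. We make this change by a linear homotopy.

Finally, deform $\sigma$ through the forms $\sigma_s=\sigma+s\rho\,(\omega-\sigma)$, with $\rho$
supported very close to $B$. If $S$ misses $Z$, these are uniformly close to $\sigma$, hence
nondegenerate on the support of $\rho$. If $S\subset Z$, they equal $\sigma$ at the points of $S$, and
$\sigma_s^n=t\,(f+O(t))\,\nu$ on the support of $\rho$. The error term is bounded independently of
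$\rho$, since no derivative of $\rho$ occurs. In both cases $\sigma_s$ is almost folded along $Z$, and
the final pair is solved near $\Delta$.
\end{proof}

\section{A Zigzag in the Standard Model}
\label{sec:zigzag}

Let $I=(\pi/4,7\pi/4)$. Fix a smooth map $\zeta:I\to I$ which is the identity near both ends and
satisfies
\[
 \zeta'(t)=m(t)\cos t\qquad\text{for a smooth function } m>0 .
\]
Thus $\zeta$ rises, falls between its two nondegenerate critical points $\pi/2$ and $3\pi/2$, and
rises again. Let $D$ be an open ball about the origin of $\RR^{2n-1}$, with coordinates $(u,w)$.

\begin{definition}
The \emph{zigzag} is the proper map
\[
 \phi:V\to V,\qquad V=D\times I,\qquad \phi(u,w,t)=(u,w,\zeta(t)).
\]
Its fold is $Z_V=D\times\{\pi/2,3\pi/2\}$.
\end{definition}

The Jacobian of $\phi$ vanishes transversally along $Z_V$, and $d\phi$ is injective on $TZ_V$.
A nondegenerate 2-form has rank $2n-2$ on every hyperplane. Hence $\phi^*$ takes nondegenerate
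forms to forms which are almost folded along $Z_V$. Since $\phi$ is proper, $\phi^*$ takes
deformations of pairs on $(V,\emptyset)$ to deformations of pairs on $(V,Z_V)$.

\begin{lemma}
\label{lem:zigzag}
Let $M$ be connected and $Z$ nonempty. Consider a pair which is solved outside a closed ball
$Q\subset M\setminus Z$. After a deformation, and for $D$ small enough, there is an open embedding
$V\subset M$ with $Z\cap V=Z_V$ and the following properties. The pair is solved outside a compact
subset of $V$. On $V$ it is the pullback by $\phi$ of a pair on $(V,\emptyset)$ which is solved
outside a compact set.
\end{lemma}

\begin{proof}
Let $M_1$ be the component of $M\setminus Z$ containing $Q$, and let $q\in Z$ lie in its closure.
By Lemma~\ref{lem:darboux} we may assume that $\sigma_p=\omega_p=\ost$ in a fixed chart centered at
$q$, which misses $Q$ and in which $\{x>0\}\subset M_1$.

In polar coordinates $x=r\cos t$, $y=r\sin t$, we have
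\[
 x\,dx\wedge dy=\cos t\ d(r^3/3)\wedge dt .
\]
For a small $c>0$, introduce $u$ by the equation $r^3/3=c+m(t)\,u$. If $D$ is small, then
$(u,w,t)$ are coordinates which embed the closure of $V$ in the chart. In these coordinates
\[
 \ost=\zeta'(t)\,du\wedge dt+\omega_0=\phi^*\Omega,
 \qquad\text{where }\ \Omega=du\wedge dt+\omega_0 .
\]

Choose $b\in(3\pi/2,7\pi/4)$ such that $\zeta$ is the identity near $[b,7\pi/4)$ and $\zeta<b$ on
$(\pi/4,b)$. Put $V'=D\times(b,7\pi/4)\subset M_1$ and $C=\overline D\times[\pi/4,b]$.
Removing the arc $\{0\}\times[\pi/4,b]$ does not disconnect $M_1$. So there is a path in $M_1$ which
avoids that arc and joins $Q$ to a point of $\{0\}\times(b,7\pi/4)$. After shrinking $D$, the path
avoids $C$. Hence there is an isotopy $g_s$, compactly supported in $M\setminus(Z\cup C)$, with
$g_1^{-1}(Q)\subset V'$. Pull the pair back by it.

The new pair is solved outside a compact subset of $V'$, and both of its forms still equal $\ost$
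near $C$. Define a pair on $(V,\emptyset)$ to be the new pair on $V'$, and to be $(\Omega,\Omega)$ on
$V\setminus V'$. These definitions match near $t=b$, and the pullback by $\phi$ is the new pair.
\end{proof}

\section{Filling a Ball with a Zigzag}
\label{sec:filling}

\begin{proposition}
Let $(\sigma,\omega)$ be a pair on $(V,\emptyset)$ which is solved outside a compact set. Then
$(\phi^*\sigma,\phi^*\omega)$ can be deformed into a pair on $(V,Z_V)$ which is solved everywhere.
\end{proposition}

The idea is to make $\omega$ nondegenerate by adding a term $dt\wedge\alpha$. This is one part of the
exact form $d(v\alpha)$, for any function $v$ with $dv=dt$. The other part, $v\,d\alpha$, is harmless only
if $v$ stays small, so $v$ has to drop back frequently. It can do so at no cost inside a pleat, where $t$
runs backwards.

\begin{proof}
\emph{Step 1: the levels of $t$.}
Apply Lemma~\ref{lem:convex} with $N=V$, with $E=\ker dt$, and with $K$ the complement of a large
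relatively compact open set. Extend $A_s$ by $A_s\partial_t=\partial_t$. After the deformation
$(A_s^*\sigma,\ \omega+s\,d\lambda)$, we may assume that
\begin{equation}
\label{eq:levels}
 dt\wedge(\sigma-\omega)=0 .
\end{equation}

\emph{Step 2: a pointwise estimate.}
Orient $V$ by $\sigma^n$, and put $\gamma=\iota_{\partial_t}\sigma$. By~\eqref{eq:levels},
\[
 n\,dt\wedge\gamma\wedge\omega^{n-1}=n\,dt\wedge\gamma\wedge\sigma^{n-1}=\sigma^n>0 .
\]
Choose a compactly supported function $\kappa\geq0$, independent of $p$, which is positive and
sufficiently large on a compact set outside which the pair is solved. For $\alpha=\kappa\gamma$ we then have
\[
 (\omega+dt\wedge\alpha)^n=\omega^n+\kappa\,\sigma^n>0
\]
everywhere and for all $p$. By compactness there is $\varepsilon>0$ such that, for all $p$ and all
numbers $|v|\leq\varepsilon$, the three forms
\[
 (\sigma+v\,d\alpha)^n,\qquad (\omega+v\,d\alpha+dt\wedge\alpha)^n,\qquad
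 dt\wedge\gamma\wedge(\omega+v\,d\alpha)^{n-1}
\]
are positive everywhere. The power $(\omega+v\,d\alpha+h\,dt\wedge\alpha)^n$ is an affine function of the
number $h$, whose slope is $n\kappa$ times the third form. It is therefore positive for every $h\geq1$.

We claim that
\begin{equation}
\label{eq:Xi}
 \Xi=(1-s)\,\sigma+s\,(\omega+h\,dt\wedge\alpha+v\,d\alpha)
\end{equation}
is nondegenerate whenever $0\leq s\leq1$, $h\geq1$ and $|v|\leq\varepsilon$. Indeed, $\Xi$ lies on the
segment joining $\sigma+sv\,d\alpha$ to $\omega+sv\,d\alpha+h\,dt\wedge\alpha$. Both ends have positive top
power. By~\eqref{eq:levels} their difference is divisible by $dt$, so the top power is affine along the
segment. This proves the claim.

\emph{Step 3: spreading the pleat.}
Divide $I$ into intervals of equal length $\delta\leq\varepsilon$ by points $t_0<t_1<\dots<t_L$, where $t_0$ and
$t_L$ are the ends of $I$. Let $D'\subset D$ be a closed ball such that $\Int D'\times I$ contains the support
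of $\kappa$. Choose closed intervals $J_i\subset(t_{i-1},t_i)$ of positive length, and call
$B_i=D'\times J_i$ the $i$th \emph{slab}.

Choose a closed interval $J\subset I$ such that $\zeta(J)=J$ and $\zeta$ is the identity near
$I\setminus\Int J$. Choose disjoint closed balls $D_1,\dots,D_L\subset D$. Let $e_i:D_i\times J\to B_i$ be the
product of two orientation-preserving affine bijections. By the disk theorem~\cite{palais}, applied to
slightly larger disjoint disks, there is a compactly supported isotopy $g_s$ of $V$ with $g_1=e_i$ on
$D_i\times J$ for all $i$.

The deformation $\phi^*g_s^*(\sigma,\omega)$ replaces our pair by $(\Phi^*\sigma,\Phi^*\omega)$, where
$\Phi=g_1\circ\phi$. Put $T=t\circ\Phi$. Then
\[
 \Phi^{-1}(B_i)=D_i\times J,\qquad\text{and there}\quad dT=c_i\,\zeta'(t)\,dt\quad\text{with } c_i>0 .
\]

\emph{Step 4: the correction.}
Let $W=\Phi^{-1}(\Int D'\times I)$, and let $\theta:\RR\to[0,1]$ be smooth and nondecreasing, equal to 0 for
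$t\leq3\pi/4$ and to 1 for $t\geq5\pi/4$. Define a function $j$ on $W$ as follows. On $\Int D_i\times J$ put
$j=i-1+\theta(t)$. At any other point of $W$, let $j$ be the number of slabs lying below the image of that point
under $\Phi$. The map $\Phi$ takes the bottom and top of $D_i\times J$ to those of $B_i$, and is a local
diffeomorphism there. So $j$ is smooth. Set
\[
 v=T-t_0-\delta j .
\]
On $\Int D_i\times J$, both $T-t_0$ and $\delta j$ lie in $[(i-1)\delta,i\delta]$. At the other points where $j=i$,
we have $|T-t_i|<\delta$. Hence $|v|\leq\varepsilon$ on $W$. Moreover $dv=h\,dT$, where
\[
 h=1-\frac{\delta\,\theta'(t)}{c_i\,\zeta'(t)}\quad\text{on }\Int D_i\times[3\pi/4,5\pi/4],
 \qquad h=1\quad\text{elsewhere}.
\]
Since $\zeta'<0$ on $[3\pi/4,5\pi/4]$, the function $h$ is smooth and $h\geq1$.

The form $v\,\Phi^*\alpha$ has compact support in $W$, and we extend it by zero. Put
\[
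 \widehat\omega=\Phi^*\omega+d(v\,\Phi^*\alpha)
 =\Phi^*\omega+h\,\Phi^*(dt\wedge\alpha)+v\,\Phi^*d\alpha ,
\]
and consider the linear homotopy
\[
 \sigma_s=(1-s)\,\Phi^*\sigma+s\,\widehat\omega,\qquad
 \omega_s=(1-s)\,\Phi^*\omega+s\,\widehat\omega .
\]
At each point, $\sigma_s$ is the pullback by $d\Phi$ of a form~\eqref{eq:Xi}. That form is nondegenerate and
depends smoothly on the point. Hence $\sigma_s^n$ is $\zeta'(t)$ times a volume form, and $\sigma_s$ has rank
$2n-2$ on $TZ_V$. In other words, $\sigma_s$ is almost folded along $Z_V$. For $p$ near $\partial P$ we have
$\sigma=\omega$, and so $\sigma_s=\omega_s$. The homotopy is therefore a deformation, and it ends at
$(\widehat\omega,\widehat\omega)$.
\end{proof}

\section{Changing the Volumes}
\label{sec:volume}

In this section $M$ is closed. Let $M_1,\dots,M_r$ be the components of $M\setminus Z$. For
$\omega\in\cF_a=\cF_a(M,Z)$, let $\vol(\omega)\in\RR^r$ be the vector with entries
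$\vol_i(\omega)=\int_{M_i}|\omega^n|$. Fix $q\in Z$, and let $M_i$ and $M_j$ be the components on its two sides,
possibly with $i=j$. Let $\be\in\RR^r$ be the sum of the $i$th and $j$th basis vectors. We show that $\vol$ can be
moved freely in the direction $\be$. Increasing it is easy.

\begin{lemma}
\label{lem:add}
For any family $\omega_p$ in $\cF_a$ there is a continuous family $\omega_p^\tau$ in $\cF_a$, for $\tau\geq0$, with
$\omega_p^0=\omega_p$ and $\vol(\omega_p^\tau)=\vol(\omega_p)+\tau\be$.
\end{lemma}

\begin{proof}
Work in the $p$-dependent charts of Lemma~\ref{lem:darboux}. Take nonzero functions $\beta(x)$ and $b(y,w)$ with
small compact supports, such that $b\geq0$, $\beta$ is even and $\beta'(x)/x\geq0$. The form
$\ost+\tau\,d(\beta b\,dy)$ has top power $(1+\tau b\,\beta'(x)/x)\,\ost^n$, and it restricts to $\omega_0$ on the
$w$-directions. So it is folded along $Z$. The two sides gain the same volume, which is a positive constant times
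$\tau$. Rescale $b$ to make the constant 1.
\end{proof}

To decrease the volumes, we remove matching pieces from the two sides of the fold.

\begin{lemma}
\label{lem:mirror}
Let $\omega\in\cF_a$ equal $\ost$ in a chart centered at $q$. Let $B^+$ and $B^-$ be disjoint, symplectically embedded,
closed standard balls of the same radius in $M\setminus Z$. Let $c^\pm$ be embedded arcs which leave $q$ along the
$\pm x$-axis and arrive radially at corresponding points of $\partial B^\pm$. Suppose that the arcs have no other
intersections with each other, with $Z$ or with the balls. Then there is a path of 1-forms $\eta_s$, with $\eta_0=0$ and
supported in any given neighborhood of $B^+\cup c^+\cup c^-\cup B^-$, such that $\omega+d\eta_s\in\cF_a$ and
\[
 \vol(\omega+d\eta_s)=\vol(\omega)-f(s)\,\be,\qquad f\geq0,\qquad f(1)\geq\int_{B^+}|\omega^n| .
\]
\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ near $q$ preserves $\omega$, and so does the identification of a neighborhood of $B^+$ with
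a neighborhood of $B^-$. Extend these two maps to a diffeomorphism $c^+\to c^-$. The subgroup of $\mathrm{Sp}(2n,\RR)$
fixing a nonzero vector is connected. So the differentials of the two maps extend, along the rest of $c^+$, to a
symplectic bundle map which agrees with the differential of this diffeomorphism on the tangent line. Realize it by a
diffeomorphism between neighborhoods of the arcs. The two symplectic forms then agree along the arc and near its ends.
Moser's argument, with the primitive obtained by integrating in the normal directions, corrects the diffeomorphism to a
symplectic one without changing it near the ends.

We obtain a small connected open set $U\supset B^+\cup c^+\cup c^-\cup B^-$ and an involution of $U$ which preserves
$\omega$, exchanges $B^+$ with $B^-$, and has fixed set $U\cap Z$. Near $U\cap Z$ it is the reflection. The quotient $H$
is a connected manifold with boundary, with coordinates $(x^2/2,y,w)$ near the boundary. The projection $\pi:U\to H$ is
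a proper folding map, and $\omega=\pi^*\omega'$ for a form $\omega'$ which is symplectic up to the boundary of $H$.

There is a smooth path of embeddings $g_s:H\to H$, all equal to the identity outside a compact set, with $g_0=\Id$ and
with $g_1(H)$ disjoint from $\pi(B^+)$. To construct it, first push a piece of $\partial H$ inward so as to uncover a
small ball. Then carry that ball onto $\pi(B^+)$ by a compactly supported isotopy of $\Int H$.
The forms $\pi^*g_s^*\omega'$ are folded along $U\cap Z$. By Cartan's formula they equal $\omega+d\eta_s$, with $\eta_s$
compactly supported in $U$. Each side loses the volume $f(s)$ of $H\setminus g_s(H)$.
\end{proof}

\begin{lemma}
\label{lem:remove}
Let $\omega_p$ be a family in $\cF_a$, and let $\delta:P\to[0,\infty)$ be continuous. Suppose that all entries of
$\vol(\omega_p)-\delta(p)\be$ are positive. Then there is a homotopy in $\cF_a$, starting at $\omega_p$, during which
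$\vol$ stays on the segment from $\vol(\omega_p)$ to $\vol(\omega_p)-\delta(p)\be$, and which ends with $\vol$ equal to the
latter.
\end{lemma}

\begin{proof}
Put $\mu(p)=\min\{\vol_i(\omega_p),\vol_j(\omega_p)\}$. We first construct a homotopy $\omega_{p,s}$ with
\begin{equation}
\label{eq:fraction}
 \vol(\omega_{p,s})=\vol(\omega_p)-f(p,s)\,\be,\qquad f\geq0,\qquad f(p,1)\geq c\,\mu(p),
\end{equation}
where $c>0$ depends only on $n$ and on $k=\dim P$. By Lemma~\ref{lem:darboux} we may assume that all $\omega_p$ equal
$\ost$ in a fixed chart around $q$.

\emph{Dividing the space.}
Choose finitely many small disjoint coordinate cubes in $M_i\cup M_j$ which, for every $p$, carry nearly all the volume
of $M_i$ and of $M_j$. Take them so small that the density of each $|\omega_p^n|$ is nearly constant on each cube. Cut every
cube into $2(k+1)$ equal slices, and shrink the slices slightly. Distribute them among $2(k+1)$ groups, each receiving at
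most one slice of any cube, and join the slices of each group to the fold by thin disjoint tubes. This gives disjoint open
sets $O_0,\dots,O_k$ with the following properties. The set $O_l\cap Z$ is a disk in the chart. The set $O_l\setminus Z$ has
two components $O_l^+\subset M_i$ and $O_l^-\subset M_j$, one on each side of that disk. For every $p$, each $O_l^\pm$ has
volume greater than $\mu(p)/(4k+4)$.

\emph{One value of the parameter.}
There is $c_n>0$ such that any symplectic $2n$-manifold of finite volume contains, for every small enough radius, finitely
many disjoint standard balls of that radius which fill at least the fraction $c_n$ of its volume. To see this, fill most of
the volume with finitely many disjoint Darboux charts, and place the balls on a cubical grid in each. Put $c=c_n/(4k+4)$.

Fix $p_0\in P$ and $l$. We can find equally many disjoint balls of equal radius in $(O_l^+,\omega_{p_0})$ and in
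$(O_l^-,\omega_{p_0})$, of total volume greater than $c\,\mu(p_0)$ on each side. Pair them off, and join each pair to its own
point of $O_l\cap Z$ by arcs in $O_l$. Since $2n\geq4$, the arcs can be taken disjoint from one another and from the other
balls. Apply Lemma~\ref{lem:mirror} to all the pairs, with disjoint supports, and add the results. We get a path $\eta_s$,
compactly supported in $O_l$, which removes the volume $f(s)\geq0$ from each side, with $f(1)>c\,\mu(p_0)$.

The same path works for all $p$ near $p_0$. In the chart, $\omega_p+d\eta_s$ does not depend on $p$. The part of the support
outside the chart is compact and misses $Z$, and nondegeneracy there is an open condition. By Stokes' theorem, the change in
volume of $O_l^\pm$ is an integral over $O_l\cap Z$, so it does not depend on $p$ either. Finally, the inequality
$f(1)>c\,\mu(p)$ is open in $p$.

\emph{All values of the parameter.}
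Every point of $P$ thus has a neighborhood over which such paths exist for all $l$. Refine this cover to a finite open cover
$\{P_\nu\}$, with labels $l(\nu)\in\{0,\dots,k\}$, such that distinct sets with the same label are disjoint. The open stars of the
vertices in the barycentric subdivision of a fine triangulation will do. Let $\eta^\nu_s$ be a path supported in $O_{l(\nu)}$
which works over $P_\nu$. Choose continuous functions $\rho_\nu:P\to[0,1]$, supported in $P_\nu$, with $\max_\nu\rho_\nu=1$. Put
\[
 \omega_{p,s}=\omega_p+\sum_\nu d\eta^\nu_{s\rho_\nu(p)} .
\]
For each $p$, the nonzero terms of the sum have disjoint supports. So this is a homotopy in $\cF_a$, and it
satisfies~\eqref{eq:fraction}.

\emph{The exact amount.}
The homotopy~\eqref{eq:fraction} multiplies $\mu$ by a factor of at most $1-c$, and $c$ does not depend on the family.
Repeating it finitely many times makes $\mu$ uniformly as small as we like. We thus obtain a homotopy $\omega_{p,s}$ with
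$\vol(\omega_{p,s})=\vol(\omega_p)-f(p,s)\be$, where $f\geq0$ and $f(p,1)\geq\delta(p)$. Apply Lemma~\ref{lem:add} to this family
over $P\times[0,1]$, and take $\tau=\max\{f(p,s)-\delta(p),0\}$. The resulting homotopy starts at $\omega_p$ and has volume vector
$\vol(\omega_p)-\min\{f(p,s),\delta(p)\}\,\be$.
\end{proof}

\section{Conclusion of the Proofs}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{lem:holes}, we may assume that the pair $(\sigma_p,\omega_p)$ is solved outside disjoint closed balls
$Q_1,\dots,Q_m\subset M\setminus Z$. The manifold $M\setminus(Q_2\cup\dots\cup Q_m)$ is connected and contains $Z$.
Lemma~\ref{lem:zigzag} and the Proposition give a deformation, compactly supported in it, after which the pair is solved on all
of it. Repeating this removes the balls one by one.

We have obtained a deformation $(\sigma_{p,s},\ \omega_p+d\lambda_{p,s})$, with $\lambda_{p,0}=0$. Its two forms agree when $s=1$,
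and for all $s$ when $p$ lies in some collar of $\partial P$. Let $\rho:P\to[0,1]$ vanish on $\partial P$ and equal 1 outside that
collar. The homotopy $\sigma_{p,s\rho(p)}$ and the forms $\lambda_p=\lambda_{p,\rho(p)}$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $p\mapsto\sigma_p$ be a map $(P,\partial P)\to(\cA(M,Z),\cF_a(M,Z))$. After reparametrizing, $\sigma_p\in\cF_a(M,Z)$ for $p$
near $\partial P$. The closed forms in the class $a$ make up a convex set, so there is a family $\omega_p$ of them which equals
$\sigma_p$ for $p$ near $\partial P$. Theorem~\ref{thmB} deforms the map into $\cF_a(M,Z)$, relative to $\partial P$. As this holds
for disks of every dimension $k\geq0$, the inclusion is a weak homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For $\sigma\in\cA(M,Z)$ we have $\sigma^n=f\Theta$, with $f$ smooth and nowhere zero. The forms with $f>0$ make up a union of
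components $\cA^+$, which deformation retracts by rescaling onto $\{\sigma^n=\Theta\}$. By Theorem~\ref{thmA}, the inclusion of
$\cF^+=\cF_a\cap\cA^+$ in $\cA^+$ is a weak equivalence. Let $\vol(\Theta)$ be the vector with entries $\int_{M_i}|\Theta|$, and let
$\cF'\subset\cF^+$ consist of the forms with $\vol(\omega)=\vol(\Theta)$. It suffices to show that both inclusions
\[
 \{\omega\in\cF_a:\omega^n=\Theta\}\subset\cF'\subset\cF^+
\]
are weak equivalences.

For the first we follow the Moser argument of Cardona and Miranda~\cite{cardona-miranda}. Let $\omega\in\cF'$. Integrate
$\omega^n-\Theta$ along the fibers of a tubular neighborhood of $Z$, and cut off. This gives a $(2n-1)$-form $\beta_0$, vanishing to
second order on $Z$, with $d\beta_0=\omega^n-\Theta$ near $Z$. The form $\omega^n-\Theta-d\beta_0$ is supported in a fixed compact
subset of $M\setminus Z$ and has integral zero on each $M_i$. It therefore has a primitive $\beta_1$ with compact support in
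$M\setminus Z$. Both $\beta_0$ and $\beta_1$ can be taken to depend linearly and continuously on $\omega^n-\Theta$. The equation
\[
 \iota_{Y_s}\big((1-s)\Theta+s\,\omega^n\big)=-\beta_0-\beta_1
\]
defines a smooth vector field $Y_s$ vanishing on $Z$. Its flow $g_s$ satisfies $g_1^*\omega^n=\Theta$, and $g_s^*\omega$ is a
deformation retraction of $\cF'$ onto the first space.

For the second inclusion, choose a point on each component of $Z$, and let $\be_1,\dots,\be_m$ be the corresponding vectors of
\S\ref{sec:volume}. We claim that $\vol(\Theta)-\vol(\omega)$ lies in their span for every $\omega\in\cF^+$. Let $(\epsilon_i)$ be a
nonzero vector orthogonal to all of them. Its entries change sign across each component of $Z$. Since $M$ is connected, we may assume
that they are all $\pm1$. The forms $\epsilon_i\Theta|_{M_i}$ then define an orientation of $M$, and
\[
 \sum_i\epsilon_i\big(\vol_i(\Theta)-\vol_i(\omega)\big)=\int_M(\Theta-\omega^n)=0 .
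\]
This proves the claim.

Given a map $(P,\partial P)\to(\cF^+,\cF')$, we can therefore write
\[
 \vol(\Theta)-\vol(\omega_p)=\sum_l\big(\delta_l^+(p)-\delta_l^-(p)\big)\,\be_l ,
\]
with continuous functions $\delta_l^\pm\geq0$ that vanish on $\partial P$. First add all the $\delta_l^+\be_l$, using
Lemma~\ref{lem:add}. Then subtract the $\delta_l^-\be_l$ one at a time, using Lemma~\ref{lem:remove}. That lemma applies because,
during the subtractions, each entry of the volume vector is at least the corresponding entry of $\vol(\Theta)$. Over $\partial P$ the
volumes never change. We have deformed the map into $\cF'$ through maps of pairs, as required.
\end{proof}

\begin{proof}[Proof of the Corollary]
Orient $\ZTM$ like $M$ over $\Int M^+$, and hence oppositely over $\Int M^-$. Take a section which near $Z$ is $x^{-1}\partial_x$, for a
collar coordinate $x$. It is nonzero along $Z$, and as a vector field it points away from $Z$ on both sides. By the Poincar\'e--Hopf
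theorem, the Euler number of $\ZTM$ is $\chi(M^+)-\chi(M^-)$. This shows that the condition is necessary.

Conversely, for dimensional reasons $J$ is represented by a complex bundle $F$ of rank $n$, whose Euler number is
$\langle c_n(J),[M]\rangle$. Stably isomorphic oriented bundles of rank $2n$ over $M$ with equal Euler numbers are
isomorphic~\cite[\S4]{cannas}. So $\ZTM\simeq F$ as oriented bundles. Lemma~\ref{lem:formal} and a rescaling give an almost folded form
with top power $\Theta$ which induces this complex structure. Now apply Theorem~\ref{thmC}.
\end{proof}

\begin{remark}[Connected folds]
The condition in the Corollary reads $2\chi(M^-)=\chi(M)-\langle c_n(J),[M]\rangle$. The right side is even, since both terms reduce to
the top Stiefel--Whitney number. Boundary connected sums of copies of $S^1\times D^{2n-1}$ and $S^2\times D^{2n-2}$ embed in a ball and
realize every Euler characteristic. Hence, for any $J$ and $a$, the fold may be taken connected and contained in a given ball. If
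$\langle a^n,[M]\rangle\geq0$, the volume of $M^-$ may moreover be any positive number.
\end{remark}

\begin{remark}[Spheres]
Let $Z$ be the equator of $S^{2n}$. The folding map $S^{2n}\to\RR^{2n}$ trivializes the folded tangent bundle. So the space of folded
symplectic forms with fold $Z$ is weakly equivalent to the space of maps $S^{2n}\to\mathrm{O}(2n)/\mathrm{U}(n)$. On $S^4$ it has exactly
four components, because $\mathrm{O}(4)/\mathrm{U}(2)=S^2\sqcup S^2$ and $\pi_4(S^2)=\ZZ/2$. On $S^6$ it has exactly two, those of the
standard form and of its negative, because $\mathrm{SO}(6)/\mathrm{U}(3)=\CC\PP^3$ and $\pi_6(\CC\PP^3)=0$.
\end{remark}

\begin{remark}[Four-manifolds and contact type]
An oriented rank 4 bundle over a closed connected oriented 4-manifold has a compatible complex structure exactly when $w_2$ has an integral
lift $c$ with $c^2=p_1+2e$; see~\cite{hirzebruch-hopf}. Therefore a splitting $M=M^+\cup_Z M^-$ with $Z\neq\emptyset$ is the splitting by sign
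of a folded symplectic form, in any given class, exactly when $w_2(M)$ has an integral lift $c$ with
\[
 c^2=3\,\mathrm{sign}(M)+2\big(\chi(M^+)-\chi(M^-)\big).
\]
For example, take $M=\CC\PP^2\#\CC\PP^2$, with $M^-$ a ball and $c=(3,1)$. Such forms exist, but none restricts on $Z=S^3$ to $d\alpha$ with
$\alpha$ a contact form. Indeed, $\alpha$ would extend to a primitive over the ball, which by Stokes' theorem would be a convex filling. The
contact structure would then be tight, hence standard~\cite{el:filling,el:twenty}. The symplectic orientations of the two sides induce the same
orientation on $Z$, so $M^+$ would be a convex filling too. Convex fillings of the standard $S^3$ are blowups of the
ball~\cite{el:filling,mcduff:ruled}, whereas the intersection form of $M^+$ is positive definite of rank 2. Thus the fold in
Theorem~\ref{thmA} cannot be required to have contact type.
\end{remark}

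\begin{thebibliography}{99}

\bibitem{baykur}
R.~\.I.~Baykur, \emph{K\"ahler decomposition of 4-manifolds},
Algebr. Geom. Topol. \textbf{6} (2006), 1239--1265.

\bibitem{breen}
J.~Breen, \emph{Folded symplectic forms in contact topology}, arXiv:2311.16058.

\bibitem{cannas}
A.~Cannas da Silva, \emph{Fold-forms for four-folds},
J. Symplectic Geom. \textbf{8} (2010), 189--203; arXiv:0909.4067.

\bibitem{cgw}
A.~Cannas da Silva, V.~Guillemin and C.~Woodward,
\emph{On the unfolding of folded symplectic structures},
Math. Res. Lett. \textbf{7} (2000), 35--53.

\bibitem{cardona-miranda}
R.~Cardona and E.~Miranda,
\emph{On the volume elements of a manifold with transverse zeroes}, arXiv:1812.03800.

\bibitem{el:folding}
Y.~Eliashberg, \emph{On singularities of folding type},
Math. USSR Izv. \textbf{4} (1970), 1119--1134.

\bibitem{el:filling}
Y.~Eliashberg, \emph{Filling by holomorphic discs and its applications},
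London Math. Soc. Lecture Note Ser. \textbf{151} (1990), 45--67.

\bibitem{el:twenty}
Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work},
Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem{em:book}
Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the h-Principle},
Grad. Stud. Math. \textbf{48}, Amer. Math. Soc., 2002.

\bibitem{em:simmersions}
Y.~Eliashberg and N.~Mishachev, \emph{Topology of spaces of $S$-immersions}, arXiv:1108.1270.

\bibitem{gromov}
M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{hirzebruch-hopf}
F.~Hirzebruch and H.~Hopf,
\emph{Felder von Fl\"achenelementen in 4-dimensionalen Mannigfaltigkeiten},
Math. Ann. \textbf{136} (1958), 156--172.

\bibitem{martinet}
J.~Martinet, \emph{Sur les singularit\'es des formes diff\'erentielles},
Ann. Inst. Fourier \textbf{20} (1970), 95--178.

\bibitem{mcduff:convex}
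D.~McDuff, \emph{Applications of convex integration to symplectic and contact geometry},
Ann. Inst. Fourier \textbf{37} (1987), 107--133.

\bibitem{mcduff:ruled}
D.~McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds},
J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem{palais}
R.~Palais, \emph{Extending diffeomorphisms},
Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

\bibitem{poenaru}
V.~Po\'enaru, \emph{On regular homotopy in codimension 1},
Ann. of Math. \textbf{83} (1966), 257--265.

\end{thebibliography}

\end{document}
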